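\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{remn}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OH}{\operatorname{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\reg}{\mathrm{reg}}
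\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title[Pluricanonical measures and endomorphisms]{Pluricanonical measures and the building blocks of \'etale endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakayama and Zhang proved that a dominant meromorphic self-map of a compact K\"ahler manifold acts with finite order on every pluricanonical image. We give a short proof which uses no Hodge theory and works for all compact complex manifolds. We also shorten the proofs of their two other reduction theorems for \'etale endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Nakayama and Zhang \cite{NZ} showed that, granting the good minimal model conjecture, the \'etale endomorphisms of projective manifolds are built from self-maps of abelian varieties and of weak Calabi--Yau varieties. Their result consists of three unconditional theorems, which describe how a self-map behaves with respect to
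\begin{enumerate}
\item[(A)] the Iitaka fibration,
\item[(B)] the decomposition of a variety with torsion canonical class,
\item[(C)] the maximal rationally connected fibration.
\end{enumerate}
Our main purpose is to give an elementary proof of the first theorem, by a different method. We also reprove the other two, so that the whole reduction is covered. For those two the gain is smaller, and we start from the same general structure theorems as \cite{NZ}. No result of \cite{NZ} is used. Its appendix on topological entropy is not discussed.

\subsection{The reduction (A)}

\begin{thmA}
Let $f\colon X\ratmap X$ be a dominant meromorphic self-map of a compact complex manifold. Let $m\geq1$ satisfy $|mK_X|\neq\emptyset$, and let $W_m$ be the image of the pluricanonical map $\Phi_m\colon X\ratmap |mK_X|^{\vee}$. Then $\Phi_m\circ f=g\circ\Phi_m$ for some $g\in\Aut(W_m)$ of finite order.
\end{thmA}

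For $X$ in Fujiki's class $\mathcal C$ this is \cite[Theorem A]{NZ}. The proof there takes successive meromorphic quotients of $W_m$ by linear algebraic groups to reach a fibration over $\PP^1$. It then constructs an invariant polarized variation of Hodge structure, and appeals to Griffiths' hyperbolicity theorem for period maps and to Koll\'ar's description of the direct image of the relative canonical sheaf.

Our argument runs as follows. If $g$ had infinite order, two eigenvectors $s_0,s_1$ of $f^*$ would give a function $s_1/s_0$ that pushes the measure $|s_0|^{2/m}$ forward to a rotation invariant measure on $\PP^1$. The density of this measure is a Hermitian form in finitely many holomorphic periods. Being radial, it must satisfy a linear differential equation with constant coefficients in the logarithm of the radius. No nonzero solution of such an equation is integrable on $\R$, whereas the measure is finite.

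\begin{remn}\hfill
\begin{enumerate}
\item The case where $X$ is Moishezon and $f$ is bimeromorphic is due to Nakamura--Ueno and Deligne (\cite{NU}, \cite[Theorem 14.10]{Ue}). The integral $\int|s|^{2/m}$ and the cyclic cover attached to $s$ come from that work, and both are taken up in \cite[\S2]{NZ}.
\item Lo Bianco \cite{LB} pushes the invariant measure down to the base of a fibration. He treats birational maps of projective manifolds, and excludes irrational rotations by $p$-adic integration. The new ingredient here is Proposition~\ref{prop:key}, which excludes them over $\C$ without any reference to $f$.
\item The proof also shows that the automorphisms $g$ obtained from all $f$ form a finite group (Corollary~\ref{cor:finite}). For $\Bim(X)$ this was known in the class $\mathcal C$ \cite[Corollary 2.4]{NZ} and when $\kappa(X)=\dim X-1$ \cite{LS}. The general case answers a question of Loginov and Shramov \cite[Question 1.3]{LS} in the negative.
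\end{enumerate}
\end{remn}

\subsection{The reduction (B)}

As in \cite{NZ}, a \emph{weak Calabi--Yau variety} is a normal projective variety $F$ with canonical singularities and $K_F\sim_\Q0$, all of whose finite \'etale covers have irregularity zero. A map is \emph{nearly \'etale} if it is birationally equivalent to a finite \'etale morphism (Definition~\ref{dfn:ne}).

\begin{thmB}
Let $V$ be a normal projective variety with canonical singularities and $K_V\sim_\Q0$. There is a finite \'etale cover $\tau\colon F\times A\to V$, with $F$ weak Calabi--Yau and $A$ abelian, such that every dominant rational map $h\colon V\ratmap V$ satisfies
\[ h\circ\tau=\tau\circ(\varphi_F\times\varphi_A) \]
for a dominant rational map $\varphi_F\colon F\ratmap F$ and a finite \'etale morphism $\varphi_A\colon A\to A$. If $h$ is nearly \'etale, then so is $\varphi_F$.
\end{thmB}

\begin{remn}
In \cite[Theorem B]{NZ}, one nearly \'etale map $h$ is fixed in advance. The cover is built by induction from Albanese closures, and the splitting rests on Hanamura's theory of the scheme of birational automorphisms. A related construction for groups of automorphisms appears in \cite{DLOZ}. We obtain the cover in one step from a fully invariant subgroup of $\pi_1(V)$, a standard device of group theory, and we split the map by pulling back vector fields.
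\end{remn}

\subsection{The reduction (C)}

\begin{thmC}
Let $f$ be an \'etale endomorphism of a uniruled projective manifold $X$. There are a birational morphism $\mu\colon M\to X$ from a projective manifold, a surjective morphism $\pi\colon M\to Y$ to a non-uniruled normal projective variety, an \'etale endomorphism $f_M$ of $M$, and a nearly \'etale endomorphism $h\colon Y\to Y$ with the following properties:
\begin{enumerate}
\item $\mu\circ f_M=f\circ\mu$ and $\pi\circ f_M=h\circ\pi$;
\item $f$, $f_M$ and $h$ have the same degree;
\item $\pi\circ\mu^{-1}$ is a birational model of the maximal rationally connected fibration of $X$.
\end{enumerate}
\end{thmC}

\begin{remn}
This is \cite[Theorem C]{NZ}, and our construction of $Y$ and $M$ is that of \cite[Lemma 5.2]{NZ}. What changes is the proof that $h$ is nearly \'etale. In \cite{NZ} it goes through a version of Koll\'ar's theorem on fundamental groups of fibrations \cite[Theorem 5.2]{Ko93}, proved with mixed Hodge theory. We use a section over a curve, given by \cite{GHS}, which is needed anyway to see that $Y$ is not uniruled. The idea of controlling \'etale covers by such sections is due to Koll\'ar (cf.\ \cite{De}).
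\end{remn}

\subsection*{Organization of the paper}
Section~\ref{sec:A} contains the whole proof of Theorem~A and is independent of the rest. Section~\ref{sec:ne} gives a numerical criterion for a map to be nearly \'etale. Theorems~B and~C are proved in Sections~\ref{sec:B} and~\ref{sec:C}.

\subsection*{Notation and terminology}
Varieties are irreducible, and manifolds are connected unless we say otherwise. We write $q(V)=\dim\OH^1(V,\mathcal O_V)$ for the irregularity, $V_\reg$ for the smooth locus and $T_V$ for the tangent sheaf. Hironaka's resolution of singularities and of indeterminacies is used freely.

\section{The action on pluricanonical images}\label{sec:A}

\subsection{Pluricanonical measures}

Let $X$ be a compact complex manifold of dimension $n$. A section $s\in\OH^0(X,mK_X)$, written locally as $a\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$, defines a finite measure
\[ \vol_s=|a|^{2/m}\,i^{n^2}dz_1\wedge\dots\wedge dz_n\wedge d\bar z_1\wedge\dots\wedge d\bar z_n \]
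on $X$. It is nonzero if $s\ne0$, and it gives no mass to proper analytic subsets. Hence every meromorphic function $u$ on $X$ yields a measure $u_*\vol_s$ on $\PP^1$.

Let $\tau\colon Z\ratmap X$ be a dominant meromorphic map from a compact complex manifold of dimension $n$. The form $\tau^*s$ is holomorphic on $Z$ by Hartogs' theorem. After proper analytic subsets are removed from $Z$ and $X$, the map $\tau$ is an unramified covering of degree $\deg\tau$. A change of variables gives
\begin{equation}\label{eq:change}
(u\circ\tau)_*\vol_{\tau^*s}=(\deg\tau)\,u_*\vol_s .
\end{equation}

\begin{prop}\label{prop:key}
Let $s$ be a nonzero pluricanonical form and $u$ a nonconstant meromorphic function on a compact complex manifold $X$. Then the measure $\nu=u_*\vol_s$ is not invariant under the group of rotations $t\mapsto e^{i\theta}t$ of $\PP^1$.
\end{prop}

\begin{proof}
\emph{Step}~1. \emph{Reduction to a holomorphic $n$-form.}
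The hypersurface $\{\xi\mid\xi^{\otimes m}=s\}$ in the total space of $K_X$ is finite over $X$. Choose a resolution $Z$ of one of its irreducible components on which $u$ becomes a holomorphic map to $\PP^1$, and let $\tau\colon Z\to X$ be the projection. The tautological $n$-form on the total space of $K_X$ pulls back to a holomorphic $n$-form $\omega$ on $Z$ with $\omega^{\otimes m}=\tau^*s$, so $\vol_\omega=\vol_{\tau^*s}$. By \eqref{eq:change}, we may assume that $s=\omega$ is a holomorphic $n$-form and that $u\colon X\to\PP^1$ is holomorphic.

\emph{Step}~2. \emph{The density of $\nu$.}
Write $t=e^z$ and $z=x+iy$. Let $\Omega\subset\C$ be the set of $z$ such that $e^z$ is a regular value of $u$. Since $u$ has finitely many critical values, $\C\setminus\Omega$ is closed and discrete. For $z\in\Omega$, the fiber $X_z=u^{-1}(e^z)$ is a compact complex manifold of dimension $n-1$, possibly disconnected. It carries a unique holomorphic $(n-1)$-form $\eta_z$ such that $\omega=(du/u)\wedge\eta_z$ along $X_z$. By Fubini's theorem, $\nu=\rho\,dx\,dy$ on $\C^*=\C/2\pi i\Z$, where
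\[ \rho(z)=2\,i^{(n-1)^2}\int_{X_z}\eta_z\wedge\overline{\eta_z}\qquad(z\in\Omega). \]

Fix $z_0\in\Omega$ and a small disc $D\subset\Omega$ around it. By Ehresmann's theorem, the family $(X_z)_{z\in D}$ is smoothly trivial. So the class of the closed form $\eta_z$ is an element $v(z)$ of the fixed finite-dimensional space $H=\OH^{n-1}(X_{z_0},\C)$, and
\begin{equation}\label{eq:density}
\rho(z)=Q\bigl(v(z),v(z)\bigr)\qquad(z\in D),
\end{equation}
where $Q(a,b)=2\,i^{(n-1)^2}\int_{X_{z_0}}a\cup\bar b$ does not depend on $z$.

The map $v\colon D\to H$ is holomorphic. Indeed, let $\beta$ be a closed $(n-1)$-form on $X_{z_0}$, pulled back to the family by the trivialization. The form $\omega\wedge\beta$ is closed, hence so is its integral along the fibers, which is $\pm\bigl(\int_{X_z}\eta_z\wedge\beta\bigr)\,dz$. Thus $\int_{X_z}\eta_z\wedge\beta$ is holomorphic in $z$ for every $\beta$, and the claim follows from Poincar\'e duality. In particular, $\rho$ is real analytic on $\Omega$.

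\emph{Step}~3. \emph{A differential equation.}
Suppose that $\nu$ is rotation invariant. By continuity, $\rho(z+i\theta)=\rho(z)$ whenever both points lie in $\Omega$. Every vertical line meets $\Omega$, so
\[ \rho(z)=R(z+\bar z) \]
for a real analytic function $R\geq0$ defined on all of $\R$. Since $\nu$ is finite and nonzero, $0<\int_\R R<\infty$.

Put $r_0=z_0+\bar z_0$. Applying $\partial_z^k\partial_{\bar z}^l$ to \eqref{eq:density} at $z_0$, we get
\[ R^{(k+l)}(r_0)=Q\bigl(v^{(k)}(z_0),v^{(l)}(z_0)\bigr)\qquad(k,l\geq0). \]
As $H$ is finite-dimensional, there is a nontrivial relation $\sum_{k=0}^{b}c_kv^{(k)}(z_0)=0$. Hence the real analytic function $\sum c_kR^{(k)}$ vanishes at $r_0$ together with all its derivatives, and so
\[ \sum_{k=0}^{b}c_kR^{(k)}=0\quad\text{on }\R. \]
Taking Fourier transforms of tempered distributions, we find $\bigl(\sum c_k(i\xi)^k\bigr)\widehat R(\xi)=0$. The function $\widehat R$ is continuous because $R$ is integrable, and it vanishes outside a finite set. Therefore $\int_\R R=\widehat R(0)=0$, a contradiction.
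\end{proof}

\begin{remn}
The passage from \eqref{eq:density} to the differential equation is the classical argument for Levi-Civita's functional equation, or for Hankel matrices of finite rank. It needs no positivity of $Q$, which is why no K\"ahler metric appears.
\end{remn}

\subsection{Proof of Theorem A}

Put $E=\OH^0(X,mK_X)$ and $T=T_f=(\deg f)^{-m/2}f^*\colon E\to E$. Since $\vol_{cs}=|c|^{2/m}\vol_s$ for $c\in\C$, formula \eqref{eq:change} gives
\begin{equation}\label{eq:T}
(Ts_1/Ts_0)_*\vol_{Ts_0}=(s_1/s_0)_*\vol_{s_0}\qquad(s_0,s_1\in E,\ s_0\neq0).
\end{equation}
Comparing total masses, we see that $T$ preserves $N(s)=\vol_s(X)$. The function $N$ is continuous, homogeneous of degree $2/m$, and positive on $E\setminus\{0\}$. So the linear maps preserving $N$ form a compact group, and $T$ is diagonalizable with eigenvalues of modulus one.

Let $s_0,s_1$ be eigenvectors with distinct eigenvalues $\alpha_0,\alpha_1$. Put $\lambda=\alpha_1/\alpha_0$ and $u=s_1/s_0$. The function $u$ is nonconstant, and \eqref{eq:T} reads
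\[ (\lambda u)_*\vol_{s_0}=u_*\vol_{s_0}. \]
If $\lambda$ were not a root of unity, its powers would be dense in the unit circle, and $u_*\vol_{s_0}$ would be invariant under all rotations. This is impossible by Proposition~\ref{prop:key}.

Hence some power of $T$ is a scalar, and the automorphism $g$ of $|mK_X|^\vee$ induced by $T$ has finite order. By construction $\Phi_m\circ f=g\circ\Phi_m$, and $g(W_m)=W_m$ because $f$ is dominant. \qed

\begin{cor}\label{cor:finite}
Let $X$ be a compact complex manifold with $E=\OH^0(X,mK_X)\neq0$. The classes of the maps $f^*$, for all dominant meromorphic $f\colon X\ratmap X$, form a finite subgroup of $\PGL(E)$. In particular, $\Bim(X)$ has finite image in $\PGL(E)$.
\end{cor}

\begin{proof}
The maps $T_f$ form a subsemigroup of the compact group preserving $N$, so their closure $G$ is a compact group. By dominated convergence, \eqref{eq:T} holds for every $T\in G$. The proof above used only \eqref{eq:T} to show that a power of $T$ is a scalar. Thus the image of $G$ in $\PGL(E)$ is a compact Lie group whose elements all have finite order. It contains no circle, so it is finite.
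\end{proof}

\section{A criterion for nearly \'etale maps}\label{sec:ne}

We need the notion introduced in \cite[Definition 3.3]{NZ} only for projective varieties.

\begin{dfn}\label{dfn:ne}
A rational map $h\colon V\ratmap W$ of projective varieties is \emph{nearly \'etale} if it becomes a finite \'etale morphism when $V$ and $W$ are replaced by suitable complete birational models. For a self-map, the two models may differ.
\end{dfn}

The models can be taken smooth and projective: pull the \'etale morphism back to a projective resolution of its target.

Let $\Pi(V)$ be the fundamental group of a resolution of $V$. It is a birational invariant. A dominant rational map $h\colon V\ratmap W$ induces a homomorphism $h_*\colon\Pi(V)\to\Pi(W)$, defined up to conjugation. Let $\ind h$ be the index of its image.

\begin{lem}\label{lem:ind}
A dominant rational map $h\colon V\ratmap W$ between projective varieties of the same dimension is nearly \'etale if and only if $\ind h=\deg h$. In that case $h_*$ is injective.
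\end{lem}

\begin{proof}
For a finite \'etale morphism of projective manifolds, $h_*$ is injective and $\ind h=\deg h$. Conversely, suppose that $\ind h=\deg h$. We may assume that $h$ is a morphism of projective manifolds. It lifts to the finite \'etale cover $W'\to W$ defined by the image of $h_*$, and the lift $V\to W'$ has degree one.
\end{proof}

\section{The case of torsion canonical class}\label{sec:B}

\subsection{A fully invariant cover}

\begin{fact}\label{fact:B}
Let $V$ be a normal projective variety with canonical singularities, and let $\widetilde V\to V$ be a resolution.
\begin{enumerate}
\item The map $\pi_1(\widetilde V)\to\pi_1(V)$ is an isomorphism \cite{Ta}. Moreover $q(\widetilde V)=q(V)$, since canonical singularities are rational \cite[Theorem 5.22]{KM}.
\item If $K_V\sim_\Q0$, then $V$ has a finite \'etale cover $F_0\times A_0$ with $F_0$ weak Calabi--Yau and $A_0$ abelian \cite[Corollary 8.4]{Ka}.
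\end{enumerate}
\end{fact}

A subgroup of a group $G$ is \emph{fully invariant} if every endomorphism of $G$ maps it into itself. Such a subgroup is normal.

\begin{lem}\label{lem:cover}
For $V$ as in Theorem~B, there is a finite \'etale cover $F\times A\to V$, with $F$ weak Calabi--Yau and $A$ abelian, whose fundamental group is fully invariant in $G=\pi_1(V)$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:B}(2), $G$ contains $\Gamma_0\times\Lambda_0=\pi_1(F_0)\times\pi_1(A_0)$ with some finite index $e$. Let $G_1\subset\Gamma_0\times\Lambda_0$ be the intersection of all subgroups of $G$ of index at most $e$. It has finite index, since $G$ is finitely generated. It is fully invariant, since taking preimages does not increase the index.

Let $p\colon G_1\to\Lambda_0$ be the projection, with kernel $\Gamma=G_1\cap\Gamma_0$ and image $\Lambda$. Choose $k\geq1$ with $k\Lambda_0\subset G_1$, and put
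\[ G_2=p^{-1}(k\Lambda)=\Gamma\times k\Lambda. \]
This subgroup defines a cover $F\times A$, where $F\to F_0$ and $A\to A_0$ are finite \'etale. So $F$ is weak Calabi--Yau and $A$ is abelian.

Since $q(F)=0$, the group $\Gamma=\pi_1(F)$ has finite abelianization by Fact~\ref{fact:B}(1). For any endomorphism $\psi$ of $G$, the homomorphism $p\circ\psi\colon\Gamma\to\Lambda_0$ is therefore trivial, that is, $\psi(\Gamma)\subset\Gamma$. Finally, $G_2$ is generated by $\Gamma$ and the $k$-th powers of the elements of $G_1$. Hence $\psi(G_2)\subset G_2$.
\end{proof}

\subsection{Self-maps of a product}

\begin{lem}\label{lem:split}
Let $F$ be weak Calabi--Yau and $A$ abelian. Every dominant rational self-map $\varphi$ of $W=F\times A$ has the form $\varphi_F\times\varphi_A$, where $\varphi_F$ is a dominant rational self-map of $F$ and $\varphi_A\colon A\to A$ is finite \'etale.
\end{lem}

\begin{proof}
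Let $\widetilde F\to F$ be a resolution, and put $\widetilde W=\widetilde F\times A$. Since $q(\widetilde F)=0$, the projection $\widetilde W\to A$ is the Albanese map. So the second component of $\varphi$ comes from a surjective morphism $\varphi_A\colon A\to A$, which is necessarily finite \'etale. It remains to show that the first component is constant along $A$.

As $q(F)=0$, the group $\Aut^0(F)$ fixes the isomorphism class of a very ample line bundle, so it is a linear algebraic group. It is trivial: otherwise the orbits of a subgroup $\mathbb G_a$ or $\mathbb G_m$ would make $F$ uniruled, whereas $\kappa(\widetilde F)=0$. Hence $\OH^0(F,T_F)=0$. Since $T_W$ is reflexive, it follows that
\begin{equation}\label{eq:fields}
\OH^0(W_\reg,T_W)=\OH^0(W,T_W)=\OH^0(A,T_A).
\end{equation}

Put $n=\dim W$. Choose $m\geq1$ with $mK_W\sim0$ and a generator $\sigma$ of $\OH^0(W,mK_W)$. Let $\xi\in\OH^0(A,T_A)$. Because $W$ has canonical singularities, $\sigma$ and $\xi\otimes\sigma$ are regular on $\widetilde W$. Both are covariant tensors, by the contraction isomorphism
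\[ T_{\widetilde W}\otimes K_{\widetilde W}^{\otimes m}\simeq\Omega^{n-1}_{\widetilde W}\otimes K_{\widetilde W}^{\otimes(m-1)}. \]
The map $\varphi\colon W_\reg\ratmap\widetilde W$ is defined in codimension one, so their pullbacks are regular on $W_\reg$. In particular $\varphi^*\sigma=c\sigma$ with $c\in\C^*$, and
\[ \varphi^*(\xi\otimes\sigma)=c\,(\varphi^*\xi)\otimes\sigma, \]
where $\varphi^*\xi$ is the rational vector field $(d\varphi)^{-1}(\xi)$. As $\sigma$ has no zeros on $W_\reg$, the field $\varphi^*\xi$ is regular there.

By \eqref{eq:fields}, $\xi\mapsto\varphi^*\xi$ is an endomorphism of $\OH^0(A,T_A)$. It is injective, hence bijective. Thus, at a general point, $d\varphi$ sends vectors tangent to $A$ to vectors tangent to $A$. This means that the first component of $\varphi$ is constant along $A$.
\end{proof}

\subsection{Proof of Theorem B}

Let $\tau\colon F\times A\to V$ be the cover of Lemma~\ref{lem:cover}, with fundamental group $G_2\subset G$. By Fact~\ref{fact:B}(1), $h_*$ is an endomorphism of $G$, so $h_*(G_2)\subset G_2$. Apply the lifting criterion for coverings on a resolution of $F\times A$ where $h\circ\tau$ is a morphism. We obtain a dominant rational self-map $\varphi$ of $F\times A$ with $\tau\circ\varphi=h\circ\tau$. By Lemma~\ref{lem:split}, $\varphi=\varphi_F\times\varphi_A$.

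Suppose that $h$ is nearly \'etale. By Lemma~\ref{lem:ind}, $h_*$ is injective and $\ind h=\deg h$. Hence
\[ [G:G_2]\cdot\ind\varphi=[G:h_*(G_2)]=\ind h\cdot[G:G_2], \]
so $\ind\varphi=\deg h=\deg\varphi$. Index and degree are both multiplicative for products of maps, and they agree for $\varphi_A$. Therefore $\ind\varphi_F=\deg\varphi_F$, and $\varphi_F$ is nearly \'etale by Lemma~\ref{lem:ind}. \qed

\section{The case of uniruled manifolds}\label{sec:C}

\subsection{Rationally connected fibrations}

\begin{fact}\label{fact:C}\hfill
\begin{enumerate}
\item A projective manifold $X$ has a dense Zariski open subset $X^\circ$ with a smooth proper morphism $X^\circ\to Y^\circ$, the maximal rationally connected fibration. Its fibers $X_y$ are rationally connected, hence simply connected. For very general $y$, every rational curve meeting $X_y$ lies in $X_y$ (\cite{Cp}, \cite{KoMM}).
\item A projective morphism onto a smooth curve with rationally connected general fiber has a section, and $Y^\circ$ is not uniruled \cite[Theorem 1.1, Corollary 1.4]{GHS}.
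\item The push-forward of an algebraic family of effective cycles with normal base, under a finite morphism of projective varieties, is again such a family \cite[I.6.8]{Ko96}.
\item Varieties have projective resolutions of singularities whose formation commutes with \'etale base change \cite[Theorem 3.36]{Ko07}.
\end{enumerate}
\end{fact}

\subsection{Proof of Theorem C}

Put $d=\deg f$.

\emph{Step}~1. \emph{The variety $Y$.}
Let $Y$ be the normalization of the closure of $\{[X_y]\mid y\in Y^\circ\}$ in $\Chow(X)$. It is birational to $Y^\circ$, so it is not uniruled.

Since $X_y$ is simply connected, $f^{-1}(X_y)$ is a disjoint union of $d$ copies of $X_y$. For very general $y$, each copy passes through a very general point of $X$. Being rationally connected, it lies in the fiber through that point, and it equals that fiber for dimension reasons. The fibers arising in this way are dense in $X$.

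By Fact~\ref{fact:C}(3), the push-forward of cycles therefore induces a surjective morphism $h\colon Y\to Y$ of degree $d$, compatible with $f$ and with $X\ratmap Y$. It is finite, because only finitely many effective cycles have a given push-forward under the finite map $f$.

\emph{Step}~2. \emph{The manifold $M$.}
Let $S$ be the normalization of the graph of $X\ratmap Y$, and let $p\colon S\to X$ be the birational projection. The finite morphism $f\times h$ induces a finite endomorphism $f_S$ of $S$. The morphism
\[ (p,f_S)\colon S\to X\times_{f,X,p}S \]
is finite and birational. Its target is \'etale over $S$, hence normal. So it is an isomorphism, and $f_S$ is \'etale. By Fact~\ref{fact:C}(4), $f_S$ lifts to an \'etale endomorphism $f_M$ of a projective resolution $M$ of $S$. The induced morphisms $\mu\colon M\to X$ and $\pi\colon M\to Y$ have properties (1)--(3).

\emph{Step}~3. \emph{The map $h$ is nearly \'etale.}
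We may assume that $\dim Y>0$. Let $B\to Y$ be a projective resolution, and let $\lambda\colon B'\to B$ be the normalization of $B$ in the field extension $h^*\colon\C(Y)\hookrightarrow\C(Y)$. The finite morphism $\lambda$ has degree $d$ and is birationally equivalent to $h$. It suffices to show that $\lambda$ is \'etale.

Let $C\subset B$ be a very general complete intersection curve of very ample divisors, with $C=B$ if $\dim B=1$. Since $B'$ is normal, $C$ and $C'=\lambda^{-1}(C)$ are smooth by Bertini's theorem. By Fact~\ref{fact:C}(2), there is a morphism $\sigma\colon C\to X$ with $\sigma(c)\in X_c$ for general $c\in C$. Let $C''\to C$ be the pullback of $f$ by $\sigma$. It is \'etale of degree $d$.

The composite $C''\to X\ratmap B'$ induces a morphism $C''\to C'$ over $C$. For very general $c$, the $d$ points of $f^{-1}(\sigma(c))$ lie on $d$ distinct fibers by Step~1, so they map bijectively onto $\lambda^{-1}(c)$. Hence $C''\to C'$ is a birational morphism of smooth projective curves, and so an isomorphism.

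Thus every fiber of $\lambda$ over $C$ has $d$ points, and $C$ misses the branch locus of $\lambda$. By the Zariski--Nagata purity theorem, this locus is empty or a divisor. Since $C$ meets every nonzero effective divisor of $B$, it is empty. \qed

\end{document}
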